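# A short proof that the moduli stack of stable curves is rigid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hacking's theorem that $\overline{\mathcal M}_{g,n}$ has no infinitesimal deformations in characteristic zero. The proof uses vanishing theorems only on smooth varieties. It does not use the coarse moduli space, and it quotes no positivity theorem about moduli of curves. We also show that for $n\ge 3$ ($n\ge4$ in genus one) no vanishing theorem is needed, so rigidity then holds in every characteristic.

## 1. Introduction

Let $k$ be an algebraically closed field and let $2g-2+n>0$. The stack $\overline{\mathcal M}_{g,n}$ is a smooth proper Deligne–Mumford stack. It is *rigid*, meaning that all its infinitesimal deformations are trivial, exactly when $H^1(\overline{\mathcal M}_{g,n},T)=0$.

**Theorem A** (Hacking [H, Theorem 2.1]). *If $\operatorname{char}k=0$, then $\overline{\mathcal M}_{g,n}$ is rigid for all $g$ and $n$.*

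### Previous work

Hacking's theorem confirms the first case of a principle of Kapranov. His proof identifies the logarithmic tangent sheaf with a higher direct image, which reduces the problem to the cohomology of two line bundles. It then uses two substantial results:

- the theorem of Arakelov and Keel that the cotangent line bundles $\psi_i$ are nef and big [A], [Ke, §4];
- a vanishing theorem for stacks, which he deduces from vanishing for singular klt pairs by analysing ramification over the coarse space.

Dimensions at most two are left to the reader.

Fantechi and Massarenti [FM] follow the same reduction to prove the case $g=0$ in every characteristic, using Kapranov's blow-up construction. Okawa and Sano [OS] build on Hacking's theorem to study noncommutative deformations. Liu, Sun and Yau treat the logarithmic tangent bundle using Weil–Petersson curvature and $L^2$ cohomology; see [LSY]. Hacking's is the simplest proof of the full theorem that I know of.

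### What is new

We keep Hacking's idea of reducing to two line bundles, but we need neither of the two results above.

1. **The reduction comes from one complex.** The differential of the universal curve, viewed as a two-term complex, gives two exact sequences. The first is Hacking's reduction, obtained without the logarithmic tangent sheaf of the boundary. The second settles dimension two.
2. **The Arakelov–Keel theorem is not used.** Bigness is unnecessary. Numerical dimension three is enough, and this is already visible in genus one. Nefness has a short direct proof on a surface.
3. **No singular pairs or coarse spaces appear.** We pull back to a smooth projective variety and take a trace.

The second exact sequence also gives the following result, which is not needed for Theorem A.

**Theorem B.** *In every characteristic, $\overline{\mathcal M}_{g,n}$ is rigid if $g\ge2$ and $n\ge3$, if $g=1$ and $n\ge4$, or if $g=0$.*

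To my knowledge this is new for $g>0$ in positive characteristic.

The trace argument is standard, as is the idea of deducing semipositivity from a vanishing theorem, familiar from Kollár's work. The intersection computation in Lemma 3 is a case of Witten's string equation. We do not reprove Hacking's further results on higher cohomology, on the pair with its boundary, or on the coarse space.

## 2. Notation and quoted facts

Put $M=\overline{\mathcal M}_{g,n}$ and $d=\dim M=3g-3+n$. Let $\pi:U\to M$ be the universal curve and $\Sigma=\Sigma_1+\dots+\Sigma_n$ the sum of its marked sections. The conormal bundle of $\Sigma_i\cong M$ is $\psi_i$. The Hodge bundle is $E=(R^1\pi_*\mathcal O_U)^\vee$.

We use the following foundational facts [DM], [Kn], [ACG].

**(F1)** We have $U=\overline{\mathcal M}_{g,n+1}$. The map $\pi$ forgets the last point, and the $\Sigma_i$ are boundary divisors. On $U$ the Hodge bundle is $\pi^*E$, and
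$$\psi_{n+1}=\omega_\pi(\Sigma),\qquad \psi_i=(\pi^*\psi_i)(\Sigma_i)\quad(i\le n).$$

**(F2)** Étale locally at a node of a fibre, $\pi$ is $(x,y,s)\mapsto(t,s)=(xy,s)$, with $s\in\mathbb A^{d-1}$. The nodes form a smooth closed substack $Z\subset U$, which maps finitely onto the boundary of $M$.

Ordering the two branches gives an étale double cover $Z'\to Z$. Separating the branches into two new marked points $a,b$ identifies each component of $Z'$ with $\overline{\mathcal M}_{g-1,n+2}$ or with a product $\overline{\mathcal M}_{g_1,n_1+1}\times\overline{\mathcal M}_{g_2,n_2+1}$. In a product, $a$ and $b$ belong to different factors.

**(F3)** For every fibre $C$, the groups $\operatorname{Ext}^i(\Omega_C(\Sigma),\mathcal O_C)$ vanish for $i\ne1$. The Kodaira–Spencer map $T_{[C]}M\to\operatorname{Ext}^1(\Omega_C(\Sigma),\mathcal O_C)$ is an isomorphism.

A line bundle $A$ on a proper Deligne–Mumford stack $X$ is *nef* if it has nonnegative degree on every projective curve mapping to $X$. Its *numerical dimension* $\nu(A)$ is then the largest $r$ such that $(A^r\cdot V)>0$ for some $r$-dimensional projective variety $V$ mapping to $X$. Intersection numbers of nef bundles are nonnegative, so for nef $A,A'$ we have
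$$\nu(A\otimes A')\ge\nu(A),\qquad \nu(A\boxtimes A')\ge\nu(A)+\nu(A').\tag{$*$}$$

In characteristic zero we use three general theorems.

**(KV)** *Kawamata–Viehweg vanishing* [L, §4.3], [EV, §5]. If $A$ is nef on a smooth projective variety $Y$, then $H^i(Y,A^{-1})=0$ for $i<\nu(A)$. This follows from the usual nef and big case by cutting with sufficiently ample hypersurfaces.

**(GR)** *Grauert–Riemenschneider vanishing*, a corollary of (KV) [L, §4.3]. If $f:Y\to X$ is a generically finite projective surjection of varieties with $Y$ smooth, then $R^if_*\omega_Y=0$ for $i>0$.

**(C)** *Chow's lemma* [LM, 16.6.1] *and resolution of singularities.* Every integral proper Deligne–Mumford stack receives a generically finite surjection from a smooth projective variety.

## 3. The differential of the universal curve

In this section the characteristic is arbitrary. Let $\Theta=T_U(-\log\Sigma)$ be the bundle of vector fields tangent to the marked sections. It fits into
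$$0\to\Theta\to T_U\to\bigoplus_i\mathcal O_{\Sigma_i}(\Sigma_i)\to0.\tag{1}$$
Consider the complex, in degrees $0$ and $1$,
$$K=[\,\Theta\xrightarrow{\ d\pi\ }\pi^*T_M\,].$$

Away from $Z$, the map $d\pi$ is onto, with kernel $\omega_\pi(\Sigma)^{-1}$. In the coordinates of (F2) it is
$$\partial_x\mapsto y\,\partial_t,\qquad \partial_y\mapsto x\,\partial_t,\qquad \partial_s\mapsto\partial_s .$$
Its kernel there is generated by $x\partial_x-y\partial_y$, which is dual to the generator $dx/x$ of $\omega_\pi$. Hence
$$\ker d\pi=\omega_\pi(\Sigma)^{-1}=\psi_{n+1}^{-1}.$$

The cokernel is a line bundle $N$ on $Z$, locally generated by $\partial_t$. The second derivative of $\pi$ is an intrinsic bilinear map from $\ker(d\pi|_Z)$ to $N$. It sends the pair $(\partial_x,\partial_y)$ of tangents to the two branches to $\partial_t$. Hence
$$N|_{Z'}=(\psi_a\otimes\psi_b)^{-1}.$$

**Proposition 1.** *We have $\pi_*\Theta=0$, and there are exact sequences*
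$$\begin{aligned}0\to H^1(U,\psi_{n+1}^{-1})&\to H^0(M,T_M)\to H^0(Z,N)\\ \to H^2(U,\psi_{n+1}^{-1})&\to H^1(M,T_M)\to H^1(Z,N)\end{aligned}\tag{2}$$
*and*
$$\operatorname{Hom}(E,T_M)\to H^1(U,T_U)\to\bigoplus_{i=1}^nH^1(M,\psi_i^{-1}).\tag{3}$$

*Proof.* On a fibre $C$ we have the conormal sequence
$$0\to\pi^*\Omega_M|_C\to\Omega_U(\log\Sigma)|_C\to\Omega_C(\Sigma)\to0 .$$
It is exact on the left because it is so generically and $C$ is reduced. Its first two terms are dual to $K|_C$, so $\mathbb H^i(C,K|_C)=\operatorname{Ext}^i(\Omega_C(\Sigma),\mathcal O_C)$.

The inclusion $\pi^*T_M[-1]\subset K$ induces a map of perfect complexes
$$T_M[-1]\longrightarrow R\pi_*K.\tag{4}$$
Since $\pi$ is flat and proper, this map commutes with derived base change. At $[C]$ it is the connecting map of the conormal sequence, that is, the Kodaira–Spencer map. By (F3) and Nakayama's lemma, (4) is an isomorphism.

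Thus $\mathbb H^{i+1}(U,K)=H^i(M,T_M)$. Sequence (2) is now the cohomology sequence of the triangle $\psi_{n+1}^{-1}\to K\to N[-1]$.

Next push forward the triangle $\pi^*T_M[-1]\to K\to\Theta$. Using (4), we get
$$0\to\pi_*\Theta\to T_M\xrightarrow{\ \sim\ }R^1\pi_*K\to R^1\pi_*\Theta\to T_M\otimes E^\vee\to0 .$$
So $\pi_*\Theta=0$ and $R^1\pi_*\Theta=T_M\otimes E^\vee$. By Leray, $H^1(U,\Theta)=\operatorname{Hom}(E,T_M)$. Sequence (3) follows from (1). ∎

## 4. Two lemmas

In this section and the next, $\operatorname{char}k=0$.

**Lemma 2.** *If $A$ is nef on a smooth proper connected Deligne–Mumford stack $X$, then $H^i(X,A^{-1})=0$ for $i<\nu(A)$.*

*Proof.* Take $f:Y\to X$ as in (C). Any map from a projective variety to $X$ lifts to $Y$ after a generically finite cover, so $\nu(f^*A)=\nu(A)$. By (KV),
$$H^i(X,A^{-1}\otimes Rf_*\mathcal O_Y)=H^i(Y,f^*A^{-1})=0\qquad(i<\nu(A)).$$
It remains to see that $\mathcal O_X$ is a direct summand of $Rf_*\mathcal O_Y$. The Jacobian of $f$ and the trace of top-degree forms give maps
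$$\mathcal O_X\to Rf_*\mathcal O_Y\to Rf_*\omega_{Y/X}=f_*\omega_{Y/X}\to\mathcal O_X ,$$
where the equality is (GR) on étale charts of $X$. The composite is multiplication by $\deg f\neq0$. ∎

**Lemma 3.** *On $M$, each $\psi_i$ is nef, and $\nu(\psi_i)\ge\min(3,d)$.*

*Proof.* By symmetry take $i=1$.

*Nefness.* We use induction on $d$. Let $B\to M$ be a map from a smooth projective curve, and let $\psi$ be the pullback of $\psi_1$. If $B$ maps into the boundary, a finite cover of $B$ lifts to $Z'$. There $\psi_1$ comes from a moduli stack of smaller dimension, and induction applies. So assume that the family $f:X\to B$ has smooth general fibre. Write $S_j$ for its marked sections.

If $g=0$, each fibre carries a unique section of $\omega(S_2+S_3)$ with residue $1$ at $S_2$. These form a global section of $\omega_f(S_2+S_3)$. On a smooth fibre this section is $dz/z$, which has no zeros. Its restriction to $S_1$ is therefore a nonzero section of $\psi$, and $\deg\psi\ge0$.

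Let $g\ge1$. Resolve the singularities of $X$, which lie away from $S=S_1$. Suppose that $S^2=-\deg\psi>0$. Then $A=\mathcal O_X(S)\otimes f^*\psi^{-1}$ is nef with $A^2>0$. Since $S$ is a section, $f_*\mathcal O_X(-S)=0$ and $R^1f_*\mathcal O_X(-S)=R^1f_*\mathcal O_X$. So (KV) and Leray give
$$0=H^1(X,A^{-1})=\operatorname{Hom}(\psi^{-1},R^1f_*\mathcal O_X).$$
The connecting map of $0\to\mathcal O_X\to\mathcal O_X(S)\to\mathcal O_S(S)\to0$ belongs to this group. It is nonzero, because a smooth curve of positive genus has no function with a single simple pole. This is a contradiction.

*Numerical dimension.* In additive notation, (F1) gives $\psi_1=\pi^*\psi_1+\Sigma_1$ on $U$. This class is trivial on $\Sigma_1$ and has degree one on the fibres of $\pi$. Hence
$$\int_U\psi_1^{d+1}=\int_U\psi_1\cdot(\pi^*\psi_1)^d=\int_M\psi_1^d .$$
The last integral is $1$ for $\overline{\mathcal M}_{0,3}$ and $1/24$ for $\overline{\mathcal M}_{1,1}$. So $\nu(\psi_1)=d$ whenever $g\le1$.

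For $g\ge2$, gluing the last $g-1$ pairs of points gives a map $\overline{\mathcal M}_{1,n+2g-2}\to M$ that pulls $\psi_1$ back to $\psi_1$. So $\nu(\psi_1)\ge n+2g-2\ge3$. ∎

## 5. Proof of Theorem A

**The case $d\ge3$.** Lemma 3, applied to $U$, gives $\nu(\psi_{n+1})\ge3$. By Lemma 2,
$$H^2(U,\psi_{n+1}^{-1})=0 .$$

Each component of $Z'$ has dimension $d-1\ge2$. By (F2), Lemma 3 and $(*)$, the bundle $\psi_a\otimes\psi_b$ is nef on it, with numerical dimension at least $2$. So Lemma 2 gives $H^1(Z',N|_{Z'})=0$. Taking invariants for the double cover $Z'\to Z$ gives
$$H^1(Z,N)=0 .$$
By (2), $H^1(M,T_M)=0$.

**The case $d\le2$.** The stacks are $\overline{\mathcal M}_{0,3}$, $\overline{\mathcal M}_{0,4}$, $\overline{\mathcal M}_{0,5}$, $\overline{\mathcal M}_{1,1}$ and $\overline{\mathcal M}_{1,2}$.

The first two are a point and $\mathbb P^1$, which are rigid. On $\overline{\mathcal M}_{0,4}$ we have $E=0$ and $\psi_i=\mathcal O(1)$. Both ends of (3) therefore vanish, and $\overline{\mathcal M}_{0,5}$ is rigid.

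The Weierstrass form identifies $\overline{\mathcal M}_{1,1}$ with the weighted projective stack $\mathbb P(4,6)$, with $E=\psi_1=\mathcal O(1)$ and $T=\mathcal O(10)$. Let $u,v$ be the coordinates of weights $4,6$. Then $H^1(\mathcal O(m))$ is spanned by the monomials $u^iv^j$ of weight $m$ with $i,j<0$. In particular $H^1(T)=0$.

Both weights are even, so $\mathcal O(m)$ has no cohomology for odd $m$. The ends of (3) are $H^0(\mathcal O(9))$ and $H^1(\mathcal O(-1))$. They vanish, so $\overline{\mathcal M}_{1,2}$ is rigid. ∎

## 6. Proof of Theorem B

This section uses only (F1)–(F3) and Section 3. The argument just given for $g=0$ and $n\le5$ works in every characteristic.

Write $M_j=\overline{\mathcal M}_{g,j}$. In all remaining cases of the theorem $M_{n-3}$ exists, so there is a tower of universal curves
$$M_n\to M_{n-1}\xrightarrow{\,p\,}M_{n-2}\xrightarrow{\,q\,}M_{n-3}.$$
We show that both ends of (3) vanish for $M_n\to M_{n-1}$.

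**First, $\operatorname{Hom}(E,T_{M_{n-1}})=0$.** By (F1), this group equals $\operatorname{Hom}(E,p_*T_{M_{n-1}})$ on $M_{n-2}$. By (1) and $p_*\Theta=0$, the sheaf $p_*T_{M_{n-1}}$ embeds in $\bigoplus_{i\le n-2}\psi_i^{-1}$. On each fibre of the map $M_{n-2}\to M_{n-3}$ forgetting the $i$-th point, $E$ is trivial and $\psi_i$ is ample. So every map $E\to\psi_i^{-1}$ is zero.

**Second, $H^1(M_{n-1},\psi_i^{-1})=0$.** By symmetry take $i=n-1$. By (2) for $p$, this group is the kernel of $H^0(M_{n-2},T)\to H^0(Z,N)$. That map is induced by the quotient $p^*T\to N$. In the coordinates of (F2), it sends a vector field $\xi$ to $\xi(t)|_{t=0}\,\partial_t$.

The kernel thus consists of the vector fields on $M_{n-2}$ tangent to every branch of the boundary. By (F1), such a field is tangent to the marked sections of $q$. It is therefore a section of the bundle $\Theta$ for $q$, and it vanishes because $q_*\Theta=0$. ∎
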